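\documentclass[11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{\textbf{Enumeration and Structure of Words\\ with at most $m+c$ Factors of Length $m$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucci, De Luca and Fici counted the trapezoidal words, whose number of factors of length $m$ never exceeds $m+1$. We replace this bound by $m+c$, with $c$ and the alphabet arbitrary. We prove that the resulting words are exactly the letter-to-letter images of the generalized trapezoidal words with at most $c+1$ letters. We give an exact formula for the number of generalized trapezoidal words, and for the number of closed ones. We then show that the number of words of length $n$ over $q$ letters satisfying the bound $m+c$ is asymptotic to $\gamma_q(c)(n-c)(n^2+c^2)$, with an explicit $\gamma_q(c)$. This holds uniformly in $q$ and $c$, as soon as $(n-c)/\log n$ tends to infinity. Finally, we show that every linear bound of slope greater than one is satisfied by superpolynomially many words.
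\end{abstract}

\begin{keyword}
Trapezoidal words, Sturmian words, factor complexity, closed words, special factors, enumerative formula.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

An aperiodic infinite word has at least $m+1$ factors of each length $m$, and the words that attain this bound are the Sturmian words. Lipatov \cite{Lip} and Mignosi \cite{Mig} proved that Sturmian words have altogether
\[S(n)=1+\sum_{i=1}^{n}(n-i+1)\phi(i)\]
factors of length $n$, where $\phi$ is Euler's function.

Let $f_w(m)$ be the number of distinct factors of length $m$ of a finite word $w$. The condition that $f_w(m)\le m+1$ for all $m$ defines a class larger than that of Sturmian factors: the \emph{trapezoidal words} of de Luca \cite{dL} and D'Alessandro \cite{Dal}. Bucci, De Luca and Fici \cite{BDF} proved that there are $S(n)+T(n)$ binary trapezoidal words of length $n$, where
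\[T(n)=\sum_{i=0}^{\lfloor (n-4)/2\rfloor}2(n-2i-3)\phi(i+2).\]
Their proof rests on the formula for $S(n)$ and on D'Alessandro's description of the unbalanced trapezoidal words.

This result suggests two problems. The first is to count the \emph{generalized trapezoidal words}, or \emph{GT-words}, of Glen and Lev\'e \cite{GL}. These are the words with $k$ distinct letters such that $f_w(m)\le m+k-1$ for all $m\ge1$. The second, more general, is to find
\[N_q(n,c)=\#\{w\in\Sigma^n : f_w(m)\le m+c \text{ for all } m\ge 1\},\qquad |\Sigma|=q.\]
The counting of words under a complexity bound was studied by Mauduit and Moreira \cite{MM}. Any linear bound allows at most $\exp(O(\log^2 n))$ words, and this is sharp for the bound $2m$ (see \cite{RRRS,KNP} and \cite[Corollary 2]{SM}). For bounds between $m+1$ and $2m$, Stucky-Mack \cite[Section 4]{SM} records only this upper estimate and the Sturmian lower estimate of order $n^3$, and leaves even the order of the logarithm open.

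We solve the first problem exactly and the second asymptotically. In Section \ref{sec:gt} we show that the words counted by $N_q(n,c)$ are the letter-to-letter images of GT-words with at most $c+1$ letters (Theorem \ref{thm:lift}). This is a counterpart, for finite words, of the known descriptions of infinite words of complexity ultimately $m+c$ \cite{Cov,Cas,Did}. Sliding block codings were applied to those infinite words by Didier \cite{Did}. The idea of following the graph of factors from one length to the next is that of Arnoux and Rauzy \cite{AR}.

In Section \ref{sec:formula} we count GT-words according to their complexity function, and obtain a formula for their total number (Theorem \ref{thm:exact}). The case of two letters is the theorem of \cite{BDF}, which our proof does not use. Open and closed words are counted separately, as Fici \cite{Fi} had proposed for two letters.

In Section \ref{sec:codings} we study the letter-to-letter images of a GT-word. This leads in Section \ref{sec:asym} to our main result (Theorem \ref{thm:main}): for $q\ge2$ and $1\le c\le n-2$,
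\[N_q(n,c)=\gamma_q(c)\,(n-c)(n^2+c^2)\left(1+O\Big(\frac{\log n}{n-c}\Big)\right),\]
where $\gamma_q(c)$ is an explicit finite sum and the implied constant is absolute. We also show that polynomial growth is lost for every slope greater than one (Proposition \ref{prop:slope}). Section \ref{sec:conc} lists some remaining questions.

\section{Generalized trapezoidal words}\label{sec:gt}

Words are non-empty, and $w_i$ is the $i$-th letter of $w$. If $e,e'$ are letters and $ee'$ is a factor of $w$, then $e'$ is a \emph{successor} of $e$, and $e$ is a \emph{predecessor} of $e'$. A factor $u$ is \emph{right special} (resp.\ \emph{left special}) if $ue$ (resp.\ $eu$) is a factor for at least two letters $e$. A word of length at least $2$ is \emph{closed} if one of its proper prefixes occurs exactly twice, the second time as a suffix. That prefix is then the longest repeated prefix. Otherwise the word is \emph{open}.

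A \emph{coding} is a letter-to-letter morphism. We write $x\to w$ if $w$ is the image of $x$ under a coding, that is, if $|x|=|w|$ and $x_i=x_{i'}$ implies $w_i=w_{i'}$. We write $x\cong w$ if the two words differ only by a renaming of letters. A word considered up to renaming is a \emph{pattern}. For $1\le m\le|w|$ we set
\[r_w(m)=f_w(m+1)-f_w(m)+1,\]
and we call $r(w)=r_w(1)$ the \emph{rank} of $w$.

For $|w|\ge2$, let $Dw$ be the word of length $|w|-1$ whose $i$-th letter is the block $w_iw_{i+1}$. Then $r_w(m)=r(D^{m-1}w)$, and $x\to w$ implies $Dx\to Dw$. In the other direction, let $Iy$ be the pattern of length $|y|+1$ in which equality of letters is the equivalence on positions generated by the pairs $(i,i')$ and $(i+1,i'+1)$ with $y_i=y_{i'}$. By definition,
\begin{equation}\label{eq:adj}
Iy\to w\quad\Longleftrightarrow\quad y\to Dw.
\end{equation}
In particular $y\to DIy$.

The notion of heart below is taken from \cite{GL}.

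\begin{definition}
Let $w$ have a repeated letter. The \emph{tails} of $w$ are its longest prefix and its longest suffix, possibly empty, made of letters that occur only once in $w$. Their lengths are $a(w)$ and $b(w)$. The factor between them is the \emph{heart} of $w$, and $j(w)$ is the number of distinct letters of the heart. The word is \emph{reduced} if it equals its heart. We also set $d(w)=\gcd\{i'-i: w_i=w_{i'}\}$.
\end{definition}

For example, $w=3010124$ has heart $0101$, with $a=1$, $b=2$ and $j=d=2$. It is clear from the generating pairs that $I$ preserves $a$, $b$ and $d$. A factor that meets a tail occurs only once, so the heart $v$ of $w$ satisfies
\begin{equation}\label{eq:tails}
f_w(m)=f_v(m)+a(w)+b(w)\qquad(1\le m\le |v|+1).
\end{equation}
In a reduced word every letter has a successor and a predecessor. Hence, in a reduced word of rank $2$, one letter has two successors and all the others have one, and the same holds for predecessors.

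\begin{lemma}\label{lem:one}
Let $w$ be a word.
\begin{enumerate}
\item One has $r(w)\ge0$, with equality if and only if no letter is repeated.
\item If a letter is repeated, then $d(w)\le j(w)$, and the following are equivalent: $r(w)=1$; $d(w)=j(w)$; the heart is a prefix of $(e_1\cdots e_j)^\omega$ for distinct letters $e_1,\dots,e_j$.
\item If $r(w)\le1$, then $r(Iw)=r(w)$, $DIw\cong w$ and, for $|w|\ge2$, $r(Dw)\le r(w)$. If $r(w)=r(Dw)=1$, then $IDw\cong w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear if no letter is repeated. Otherwise $w$ has the same rank as its heart $v$, by \eqref{eq:tails}. This rank is at least $1$, and it equals $1$ exactly when every letter of $v$ has a single successor. In that case the successor map is onto, hence a permutation, and $v$ runs through one cycle of it. This gives the periodic form, for which $d=j$.

In general, a letter of $v$ determines its position modulo $d$, and all residues occur because $|v|>d$. So $d\le j$, and equality forces the periodic form.

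Finally, on a word of rank $1$ the operator $I$ lengthens the periodic part by one letter, and $D$ shortens it by one letter. This proves (3).
\end{proof}

By Lemma \ref{lem:one}, for every word $w$ there are integers $0\le h\le\ell<|w|$ such that
\[r_w(m)\ge2\ \text{ for } m\le h,\qquad r_w(m)=1\ \text{ for } h<m\le\ell,\qquad r_w(m)=0\ \text{ for } m>\ell.\]
This is the known shape of the complexity function of a finite word (cf.\ \cite{dL,LS,AC}). We call $(h,\ell)$ the \emph{type} of $w$. The function $f_w(m)-m$ is maximal at $m=h+1$, and $f_w(h+1)=f_w(\ell+1)=|w|-\ell$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(w):=\max_{m\ge1}\,(f_w(m)-m+1)=|w|-h-\ell.
\end{equation}
Thus $N_q(n,c)$ counts the words with $\kappa(w)\le c+1$. The GT-words are those with $\kappa(w)=f_w(1)$, or equivalently with $r_w(m)=2$ for all $m\le h$. By \eqref{eq:tails}, a word and its heart have the same type, and one is a GT-word if and only if the other is, as observed in \cite{GL}.

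\begin{lemma}\label{lem:two}
Let $r(y)=2$. Then $j(Iy)=j(y)-1$, and:
\begin{enumerate}
\item if $j(y)=d(y)+1$, then $r(Iy)=1$;
\item if $j(y)\ge d(y)+2$, then $r(Iy)=2$ and $DIy\cong y$;
\item if $r(x)=2$ and $Dx\cong y$, then $x\cong Iy$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bipartite graph with two vertices $e^-,e^+$ for each letter $e$ of $y$, and an edge between $e_1^+$ and $e_2^-$ for each factor $e_1e_2$. Send position $i$ of $Iy$ to the component containing $y_i^-$ or $y_{i-1}^+$. This identifies the letters of $Iy$ with the components.

The vertices of tail letters have degree at most $1$. A cycle would therefore require two letters with two successors each in the heart, which is impossible. So the graph is a forest, and
\[f_{Iy}(1)=2f_y(1)-f_y(2)=f_y(1)-1.\]
Since $I$ preserves the tail lengths, $j(Iy)=j(y)-1$.

From $y\to DIy$ we get $f_{Iy}(2)\le f_y(1)$. Hence $r(Iy)\le2$, with equality if and only if $DIy\cong y$. As $d(Iy)=d(y)$, claims (1) and (2) follow from Lemma \ref{lem:one}. In (3) we have $Iy\to x$ by \eqref{eq:adj}, and both words have $f_y(1)-1$ letters.
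\end{proof}

\begin{theorem}\label{thm:lift}
Every word $w$ is the image under a coding of a GT-word of the same type, which has $\kappa(w)$ letters. Consequently, $f_w(m)\le m+c$ for all $m\ge1$ if and only if $w$ is the image under a coding of a GT-word with at most $c+1$ letters.
\end{theorem}

\begin{proof}
Let $(h,\ell)$ be the type of $w$. If $h=0$, then $w$ is itself a GT-word. Otherwise put $W=D^{h-1}w$, so that $r(W)\ge2$ and $r(DW)\le1$. By Lemma \ref{lem:one} and \eqref{eq:adj}, the word $z=IDW$ satisfies $r(z)\le1$, $z\to W$ and $Dz\cong DW$. Thus every $y$ with $z\to y\to W$ has $Dy\cong DW$.

Pass from $z$ to $W$ by merging two letters at a time. Each step raises the rank by exactly one, so we meet a word $y$ of rank $2$.

For $1\le i\le h-1$, \eqref{eq:adj} gives $I^iy\to D^{h-1-i}w$, and therefore $y\to D^iI^iy\to W$. The middle word has as many factors of length $2$ as $y$, and no more letters. So its rank is at least $2$, and $r(I^iy)\ge2$ by Lemma \ref{lem:one}(3). By induction on $i$, Lemma \ref{lem:two} now gives $r(I^iy)=2$ and $DI^iy\cong I^{i-1}y$.

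The word $x=I^{h-1}y$ thus satisfies $x\to w$, $r_x(m)=2$ for $m\le h$, and $D^hx\cong Dy\cong D^hw$. It is a GT-word of type $(h,\ell)$, and it has $\kappa(w)$ letters by \eqref{eq:kappa}. The last assertion follows because a coding cannot increase the complexity.
\end{proof}

\begin{example}
The word $001100$ has type $(1,2)$ and $\kappa=3$. It is not trapezoidal, but it is the image of the GT-word $001200$ under the coding that merges $2$ with $1$.
\end{example}

\section{An enumerative formula for generalized trapezoidal words}\label{sec:formula}

A pattern with a repeated letter is determined by its heart and its tail lengths, so it suffices to count reduced patterns. We first pass to the case $h=1$.

\begin{lemma}\label{lem:reduce}
Let $1\le h\le\ell$. The map $D^{h-1}$ is a bijection from the reduced GT-patterns with $j$ letters and type $(h,\ell)$ onto the reduced GT-patterns with $j+h-1$ letters, type $(1,\ell-h+1)$ and $d<j$. It preserves $d$, and it preserves the properties of being open and closed. Moreover, if $v$ is in its domain and $1\le m\le h$, then $D^{m-1}v\cong I^{h-m}D^{h-1}v$ is reduced of rank $2$.
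\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}(3), $D^{i-1}v\cong ID^iv$ for $1\le i<h$. So $v,Dv,\dots,D^{h-1}v$ are all reduced and have the same $d$, which is less than $j$ by Lemma \ref{lem:one}. Conversely, to a pattern in the second set we can apply Lemma \ref{lem:two}(2) $h-1$ times, since before each step there are at least $j+1\ge d+2$ letters.

As $D^{h-1}v$ is reduced, the longest repeated prefix of $v$ has length at least $h$. It corresponds to the longest repeated prefix of $D^{h-1}v$ and has the same occurrences. So one word is closed if and only if the other is.
\end{proof}

Fix $s\ge2$ and $g\ge0$. For $P\ge1$ and $a',b'\ge0$ with $a'+P+b'=s$, let $z$ be the pattern of rank $1$ and length $s+g+1$ whose tails have lengths $a',b'$ and whose heart has $P$ letters. We form four families of patterns by merging two letters of $z$.
\begin{itemize}
\item[(A)] Take $a'=b'=0$ and merge $z_i$ with $z_{i+Q}$, where $1\le i<i+Q\le s$. Then $d=\gcd(s,Q)$.
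\item[(B)] Take $a'>0=b'$ and merge $z_1$ with $z_{1+Q}$, where $1\le Q<s$. Then $d=\gcd(P,Q)$.
\item[(B$'$)] Take the reversals of the patterns in (B).
\item[(C)] Take $a',b'>0$ and merge the first letter with the last. Then $d=\gcd(P,s+g)$.
\end{itemize}

\begin{lemma}\label{lem:list}
The reduced GT-patterns with $s-1$ letters and type $(1,g+1)$ are the patterns with $d<s-1$ in the four families if $g\ge1$, and in families \textup{(B)} and \textup{(C)} if $g=0$. Each is obtained exactly once. Those in \textup{(A)} and \textup{(C)} are closed, and the others are open.
\end{lemma}

\begin{proof}
A pattern $y$ in the list is reduced, has $s-1$ letters, and has at most $f_z(2)=s$ factors of length $2$. If $d(y)<s-1$, its rank is $2$ by Lemma \ref{lem:one}. Then $Dy\cong Dz$, and $y$ is a GT-pattern of type $(1,g+1)$.

Conversely, let $y$ be a reduced GT-pattern with $s-1$ letters and type $(1,g+1)$. Then $|y|=s+g+1$ and $d(y)<s-1$.

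Suppose $g\ge1$. Then $z=IDy$ has rank $1$ and $s$ letters, and $z\to y$. So $y$ results from merging two letters of $z$. Since $y$ is reduced, these include the first letter if $a'>0$ and the last letter if $b'>0$. This gives the four families. The representation is unique, because in any representation $z\cong IDz\cong IDy$.

Suppose $g=0$. Then either one letter of $y$ occurs three times or two letters occur twice, and all other letters occur once. If the first and last letters are equal and occur nowhere else, then $y$ is in (C). Otherwise $y$ is in (B): the second occurrence of the first letter is at position $1+Q$, and the last but one occurrence of the last letter is at position $s+1-P$. In both cases $y$ determines the parameters.

In (A), the prefix of length $g+1\ge2$ has the same occurrences in $y$ as in $z$, namely as a prefix and as a suffix. In (C), the first letter occurs only at the two ends. In (B), the prefix of length $2$ is unrepeated, as it is in $z$, while the first letter has an internal occurrence. Case (B$'$) is symmetric.
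\end{proof}

For a set $\Delta$ of positive integers, let $\chi(P,Q)$ be $1$ if $\gcd(P,Q)\in\Delta$ and $0$ otherwise. For real $X$ put
\[\phi_\Delta(i)=\sum_{1\le p<i}\chi(p,i),\qquad \Lambda_\Delta(X)=\sum_{1\le i\le X}(X-i)\,\phi_\Delta(i).\]
By the symmetry $p\mapsto i-p$, the integers counted by $\phi_\Delta(i)$ have sum $\frac i2\phi_\Delta(i)$. The two lemmas now give the number of reduced GT-patterns with any prescribed complexity function.

\begin{proposition}\label{prop:type}
Let $1\le h\le\ell$, $\Delta\subseteq\{1,\dots,j-1\}$, $s=j+h$ and $s'=j+\ell$. Set
\[A(s)=\frac s2\phi_\Delta(s),\qquad B(s)=\sum_{1\le P,Q<s}\chi(P,Q),\qquad C(s,s')=\sum_{1\le P<s}(s-1-P)\chi(P,s').\]
Consider the reduced GT-patterns with $j$ letters, type $(h,\ell)$ and $d\in\Delta$. If $h<\ell$, there are $A(s)+C(s,s')$ closed ones and $2B(s)$ open ones. If $h=\ell$, there are $C(s,s)$ closed ones and $B(s)$ open ones.
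\end{proposition}

Let $G(n,k)$ be the number of GT-patterns of length $n$ with exactly $k$ letters, so that $G(n,n)=1$. Over $q$ letters, each such pattern gives $q(q-1)\cdots(q-k+1)$ words. We write $\Lambda_j$ for $\Lambda_{\{1,\dots,j-1\}}$.

\begin{theorem}\label{thm:exact}
For $n>k\ge1$, and with $L_j=n-k+2j-1$,
\[G(n,k)=\sum_{j=1}^{k}(k-j+1)\left(1+\frac12\Lambda_j(L_j)+2\Lambda_j\Big(\frac{L_j}2\Big)+\frac{(j-1)(L_j-2j^2)}2\right).\]
The number of closed patterns among these is
\[1+\frac12\Lambda_k(L_k)-2\Lambda_k\Big(\frac{L_k}2\Big)-\frac{(k-1)(n-1)}2-\frac{(k-1)k(2k-1)}6.\]
\end{theorem}

\begin{proof}
A heart with $j$ letters can be given tails in $k-j+1$ ways, and its type satisfies $h+\ell=n-k$. Exactly one such heart has $h=0$, and it is closed. For the others we sum Proposition \ref{prop:type} over $j<s\le s'$ with $s+s'=L+1$, where $L=L_j$.

We first extend the sum to all $s\ge1$, keeping $\Delta\subseteq\{1,\dots,j-1\}$ arbitrary. Put $\eta=\sum_{d\in\Delta}(L-2d)$. The open terms add up to
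\begin{equation}\label{eq:open}
\sum_{s=1}^{L}B(\min(s,L+1-s))=\sum_{P,Q\le L/2}(L-2\max(P,Q))\chi(P,Q)=4\Lambda_\Delta(L/2)+\eta.
\end{equation}
For the closed terms, give each pair of positive integers with $P+Q\le L$ the weight $(L-P-Q)\chi(P,Q)$. Grouping by $P+Q$ shows that the total weight is $\Lambda_\Delta(L)$. Grouping by $\max(P,Q)$ shows that the pairs with $P,Q\le L/2$ have weight $\sum_{i\le L/2}(2L-3i)\phi_\Delta(i)+\eta$. The sum of the $C(s,s')$ is the weight of the pairs with $Q>L/2$, which by symmetry is half the difference of these two quantities. Adding $\sum_{s\le L/2}A(s)$, we find that the closed terms add up to
\begin{equation}\label{eq:closed}
\tfrac12\Lambda_\Delta(L)-2\Lambda_\Delta(L/2)-\tfrac12\eta.
\end{equation}

Now let $\Delta=\{1,\dots,j-1\}$, so that $\eta=(j-1)(L-j)$. We must remove the terms with $s\le j$. In these terms $s<s'$ and $\chi$ is always $1$, so $A(s)+C(s,s')=B(s)=(s-1)^2$. Hence, with $\sigma=(j-1)j(2j-1)/6$, we subtract $2\sigma$ from \eqref{eq:open} and $\sigma$ from \eqref{eq:closed}. Both formulas follow, since a closed word has empty tails.
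\end{proof}

Some values are shown in Table \ref{tab:G}.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrrrr}
$n$&4&5&6&7&8&9&10\\ \hline
$G(n,2)$&7&13&22&34&50&69&94\\
$G(n,3)$&6&25&51&89&136&199&273\\
$G(n,4)$&1&10&65&136&236&356&513
\end{tabular}
\caption{GT-words with two, three and four letters, up to renaming.}\label{tab:G}
\end{table}

\begin{remark}
One has $S(n)=n+1+\Lambda_2(n+1)$ and $T(n)=4\Lambda_2((n+1)/2)$. So Theorem \ref{thm:exact} gives $2+2G(n,2)=S(n)+T(n)$, the formula of \cite{BDF}. It also shows that $S(n)-T(n)-2(n-1)$ of these words are closed (sequence A291365 of the OEIS).
\end{remark}

\section{Codings of generalized trapezoidal words}\label{sec:codings}

A word can be the image of several GT-words, so Theorems \ref{thm:lift} and \ref{thm:exact} only bound $N_q(n,c)$ from above. In this section we single out the codings that have to be counted. We fix an alphabet $\Sigma$ with $q\ge2$ letters and set $\theta=1-1/q$. Implied constants are absolute unless stated otherwise.

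Let $x$ be a GT-word of length $n$, with $k$ letters and type $(h,\ell)$, where $h\ge1$. Let $v$ be its heart and $a,b,j,d$ its parameters. For $1\le m\le h$, let $\Gamma_m(x)$ be the graph on the letters of $x$ in which $e\ne e'$ are adjacent if, for some $u$ of length $m$, both $ue$ and $ue'$, or both $eu$ and $e'u$, are factors of $x$. Clearly $\Gamma_h(x)\subseteq\Gamma_m(x)$.

A coding is \emph{proper} if it gives different images to letters adjacent in $\Gamma_h(x)$. Writing $[\,\cdot\,]$ for the indicator of a condition, we set
\[\omega(x)=\theta^{\,1+[d<j-1]+[a>0]+[b>0]}.\]

\begin{definition}
Let $t=\lceil6\log_2n\rceil$. The word $x$ is \emph{good} if $h>t$ and, for $m=h-t$:
\begin{itemize}
\item[(G1)] any two occurrences of a factor of length $m$ start more than $t$ positions apart;
\item[(G2)] the prefix of length $m$ of $v$ is not left special in $v$, and the suffix of length $m$ of $v$ is not right special in $v$.
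\end{itemize}
\end{definition}

\begin{lemma}\label{lem:proper}
There are at most $q^k\omega(x)$ proper codings of $x$ into $\Sigma$. If $x$ is good, then equality holds and $\Gamma_{h-t}(x)=\Gamma_h(x)$.
\end{lemma}

\begin{proof}
For $m\le h$ the word $D^{m-1}v$ is reduced of rank $2$. So one factor of $v$ of length $m$ has two right extensions in $v$ and the others have one, and likewise on the left. Hence $\Gamma_m(v)$ has one right edge and one left edge. These do not depend on $m$, because a suffix of a right special factor has the same two extensions, and symmetrically.

We claim that the two edges coincide if and only if $d=j-1$. The ends of each edge occur at positions congruent modulo $d$. If $d=j-1$, only one pair of letters has this property. Conversely, suppose both edges are $\{e,e'\}$. Merging $e$ with $e'$ identifies two different pairs of factors of length $2$. It therefore produces a reduced word $v'$ with $j-1$ letters and at most $j-1$ factors of length $2$. By Lemma \ref{lem:one}, $j-1=d(v')\le d<j$, which proves the claim. So $\Gamma_m(v)$ has $q^j\theta^{1+[d<j-1]}$ proper colourings with $q$ colours.

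A factor containing a tail letter is not special. Thus $\Gamma_m(x)$ has only the following further edges. If $b>0$, the first letter of the right tail is joined to the one or two letters that extend, in $v$, the suffix of length $m$ of $v$. The left tail behaves symmetrically. This gives the upper bound. Under (G2), each of these tail letters has exactly one neighbour in $\Gamma_{h-t}(x)$, and it has at least one in $\Gamma_h(x)$. This gives the rest.
\end{proof}

\begin{lemma}\label{lem:inj}
If $x$ is good, then all but at most $q^k/n$ proper codings of $x$ into $\Sigma$ are injective on the factors of $x$ of length $h$.
\end{lemma}

\begin{proof}
Let $u\ne u'$ be factors of length $h$. Let $\xi$ be the quotient map by the equivalence on letters generated by the pairs $(u_i,u'_i)$, and suppose that $y=\xi(x)$ has $k-\rho$ letters. The codings into $\Sigma$ that identify $u$ with $u'$ are the $q^{k-\rho}$ codings that factor through $\xi$. Assume that one of them is proper. Then $\xi$ separates the letters adjacent in $\Gamma_m(x)=\Gamma_h(x)$, where $m=h-t$. We show that $\rho\ge t/2$.

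The word $D^{m-1}\xi(v)$ is reduced, being an image of $D^{m-1}v$. One of its letters has two successors, since $\xi$ separates the ends of the right edge. So its rank is at least $2$. It is a factor of $D^{m-1}y$, and by Lemma \ref{lem:one} the factors of a word of rank at most $1$ have rank at most $1$. Hence $r_y(m)\ge2$. It follows that $r_y(i)\ge2=r_x(i)$ for all $i\le m$, and so
\[\rho=f_x(1)-f_y(1)\ge f_x(m)-f_y(m).\]

Let $u^{(0)},\dots,u^{(t)}$ be the successive factors of length $m$ of $u$, and define $u'^{(i)}$ in the same way. Suppose $u^{(i)}=u'^{(i)}$ for some $i$. The letters following this factor in $u$ and in $u'$ have the same image under $\xi$, so they are not adjacent in $\Gamma_m(x)$, and hence they are equal. The same holds for the preceding letters. Repeating the argument gives $u=u'$, a contradiction.

So each $u^{(i)}$ has the same image as some other factor of $x$. By (G1) the $u^{(i)}$ are distinct. At least $t+1$ factors of length $m$ thus lie in fibres of $\xi$ of size at least $2$, whence $f_x(m)-f_y(m)\ge t/2$.

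There are fewer than $n^2$ pairs $(u,u')$, and $n^2q^{k-t/2}\le q^k/n$.
\end{proof}

\begin{lemma}\label{lem:good}
Among the GT-patterns of length $n$ with $k$ letters and $h\ge1$, only $O(k^2n^2\log n)$ are not good.
\end{lemma}

\begin{proof}
Conditions (G1) and (G2) concern only the heart $v$. Fix the tail lengths, in at most $k^2$ ways. By Proposition \ref{prop:type} each type has $O(n^2)$ hearts, so the types with $h\le t$ or $h=\ell$ contribute $O(tn^2)$. It remains to show that each of the other types, of which there are at most $n$, has $O(tn)$ hearts that fail (G1) or (G2).

By Lemmas \ref{lem:reduce} and \ref{lem:list}, $y=D^{h-1}v$ is obtained from a pattern $z$ with $s\le n$ letters by merging the letters at two positions $i,i'$. Then $y'=D^{h-t-1}v\cong I^ty$ is obtained from $z'=I^tz$ by merging the letters at positions $i+\tau$ and $i'+\tau$, for each $0\le\tau\le t$. Here $z'$ is $z$ with its periodic part lengthened by $t$. We need equal letters of $y'$ to be more than $t$ apart, its first letter to have one predecessor, and its last letter to have one successor.

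In family (A), assume $t<Q<s-t$. Then the $2t+2$ merged letters are distinct. Distances between equal letters of $y'$ are congruent to $0$ or $\pm Q$ modulo $s$, so they exceed $t$. Only the pair $\tau=0$ can have two predecessors, and only the pair $\tau=t$ can have two successors. We discard the $O(s)$ choices for which the former contains the first letter of $z'$ or the latter contains the last.

In family (B), assume $t<P,Q<s-t$. The letters at positions $1+\tau$ occur once in $z'$, and the positions $1+Q+\tau$ are the first occurrences of $t+1$ other letters. So distances between equal letters of $y'$ are multiples of $P$ or are at least $Q$. The first letter has two predecessors only if $Q=s-P$. Only the pair $\tau=t$ can have two successors, and for each $P$ it contains the last letter of $z'$ for at most one $Q$. Family (B$'$) is symmetric.

In family (C), assume $a',b',P>t$. The first $t+1$ letters of $z'$ are merged with the last $t+1$, and all of these occur once in $z'$. Distances between equal letters of $y'$ are multiples of $P$ or equal to $|z|-1$. The first and the last letter of $y'$ each occur exactly twice, so they satisfy the requirement.

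In each family we have excluded $O(ts)$ values of the parameters.
\end{proof}

\begin{proposition}\label{prop:E}
For $2\le k<n$, the number of words $w\in\Sigma^n$ with $\kappa(w)=k$ is
\[q^k\Big(\sum_x\omega(x)+O(k^2n^2\log n)\Big),\]
where $x$ ranges over the GT-patterns of length $n$ with $k$ letters and $h\ge1$.
\end{proposition}

\begin{proof}
The words with $h=0$ have rank $1$ and $k$ letters, so there are at most $k^2q^k$ of them. By Theorem \ref{thm:lift}, any other $w$ equals $\lambda(x)$ for a coding $\lambda$ and a pattern $x$ of the same type $(h,\ell)$ in the sum. Since $f_x(h+1)=n-\ell=f_w(h+1)$, the coding is injective on the factors of length $h+1$, and is therefore proper. Lemma \ref{lem:proper} gives the upper bound.

For the lower bound, let $\lambda$ be injective on the factors of length $h$ of $x$, and let $w=\lambda(x)$. Then $D^{h-1}w\cong D^{h-1}x$, so $w$ has the type of $x$ and $\kappa(w)=k$. Moreover $x\cong I^{h-1}D^{h-1}w$ by Lemma \ref{lem:two}(3). Hence $w$ determines both $x$ and $\lambda$.

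By Lemmas \ref{lem:proper} and \ref{lem:inj}, each good $x$ has at least $q^k(\omega(x)-1/n)$ such codings. There are $O(k^2n^3)$ patterns $x$ in all, so Lemma \ref{lem:good} completes the proof.
\end{proof}

\section{An asymptotic formula for words of complexity at most $m+c$}\label{sec:asym}

For $c\ge1$, and still with $\theta=1-1/q$, let
\[\gamma_q(c)=\frac{3(q-1)q^c}{4\pi^2}\sum_{d=1}^{c}\frac1{d^2}\left(1+2\theta(c-d)+\theta^2\binom{c-d}2\right).\]
Since $\theta\ge1/2$, the ratio $\gamma_q(c)/(c^2q^{c+1})$ lies between two positive absolute constants.

\begin{theorem}\label{thm:main}
For all $q\ge2$ and $1\le c\le n-2$, the number of words of length $n$ over $q$ letters with at most $m+c$ factors of each length $m$ is
\[N_q(n,c)=\gamma_q(c)\,(n-c)(n^2+c^2)\left(1+O\Big(\frac{\log n}{n-c}\Big)\right),\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
We first estimate the number of hearts. Let $\mu$ be the M\"obius function. From $\phi(i)=\sum_{ep=i}\mu(e)p$ and $\sum_{p\le Z}(Z-p)p=Z^3/6+O(Z)$ we get $\sum_{i\le Y}(Y-i)\phi(i)=Y^3/\pi^2+O(Y^2)$ for $Y\ge1$. Hence, for $\Delta\subseteq\{1,\dots,j-1\}$ and $j\le X\le2n$,
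\begin{equation}\label{eq:Lambda}
\Lambda_\Delta(X)=\sum_{d\in\Delta}d\sum_{2\le i\le X/d}\Big(\frac Xd-i\Big)\phi(i)=\frac{X^3}{\pi^2}\sum_{d\in\Delta}\frac1{d^2}+O(n^2\log n).
\end{equation}
For $j\ge2$ and $M\ge1$ with $j+M\le n$, put
\[V(j,M)=(M+2j)^3-(2j)^3=M(M^2+6Mj+12j^2).\]
Let $\Delta$ be either $\{1,\dots,j-1\}$ or $\{j-1\}$. We claim that the number of reduced GT-patterns with $j$ letters, length $j+M$, $h\ge1$ and $d\in\Delta$ is
\begin{equation}\label{eq:hearts}
\frac3{4\pi^2}V(j,M)\sum_{d\in\Delta}\frac1{d^2}+O(n^2\log n).
\end{equation}
Indeed, take $L=M+2j-1$. By \eqref{eq:Lambda}, the sum of \eqref{eq:open} and \eqref{eq:closed} is \eqref{eq:hearts} with $(M+2j)^3$ in place of $V(j,M)$. The terms with $s\le j$ must be removed. For the first choice of $\Delta$ they add up to $j^3+O(j^2)$. For the second, only $s=j$ contributes, and it gives $O(j^2)$. In both cases this equals $\frac3{4\pi^2}(2j)^3\sum_{d\in\Delta}d^{-2}+O(n^2)$, which proves the claim.

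Next we insert the weights $\omega$. Set
\[\beta_j=\frac3{4\pi^2}\Big(\theta^2\sum_{d=1}^{j-2}\frac1{d^2}+\frac\theta{(j-1)^2}\Big),\qquad \psi_i=\sum_{a+b=i}\theta^{[a>0]+[b>0]}.\]
By Proposition \ref{prop:E} and \eqref{eq:hearts}, the number of words with $\kappa=k$, for $2\le k<n$, is
\[q^k\sum_{j=2}^k\psi_{k-j}\,\beta_j\,V(j,n-k)+O(q^kk^2n^2\log n).\]

We sum this over $k\le K=c+1$ and add the $q$ words with $\kappa=1$. Let $M=n-K$. We have $V(j,n-k)=V(j,M)+O((K-k)n^2)$, and $\sum_{k\le K}(K-k+1)q^k=O(q^K)$. Also $\psi_0=1$ and $\psi_i=2\theta+(i-1)\theta^2$ for $i\ge1$, so induction on $K$ gives $\sum_{k=j}^Kq^k\psi_{k-j}=q^K(1+\theta(K-j))$. Therefore
\begin{equation}\label{eq:N}
N_q(n,c)=q^K\sum_{j=2}^Kp_jV(j,M)+O(q^KK^2n^2\log n),\qquad p_j=\beta_j(1+\theta(K-j)).
\end{equation}
Collecting the coefficient of $1/d^2$ shows that $q^K\sum_jp_j=\gamma_q(c)$.

Finally, $\beta_j=\theta^2/8+O(1/j)$, so $p_j=\theta^3(K-j)/8+O(K/j)$. Thus
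\[\sum_{j=2}^Kp_j\,j^i=\frac{\theta^3K^{i+2}}{8(i+1)(i+2)}+O(K^{i+1}\log K)\qquad(i=0,1,2).\]
It follows that $\sum p_j\,j=\frac K3\sum p_j+O(K^2\log K)$ and $\sum p_j\,j^2=\frac{K^2}6\sum p_j+O(K^3\log K)$. So \eqref{eq:N} becomes
\[N_q(n,c)=\gamma_q(c)\,M(M^2+2MK+2K^2)+O(q^KK^2n^2\log n).\]
Here $M(M^2+2MK+2K^2)=(n-K)(n^2+K^2)=(n-c)(n^2+c^2)+O(n^2)$, and $q^KK^2=O(\gamma_q(c))$. The theorem follows.
\end{proof}

\begin{example}
For fixed $q$ and $c$ we get $N_q(n,c)=\gamma_q(c)n^3+O_{q,c}(n^2\log n)$. Over two letters,
\[N_2(n,1)\sim\frac{3n^3}{2\pi^2},\qquad N_2(n,2)\sim\frac{27n^3}{4\pi^2},\qquad N_2(n,3)\sim\frac{139n^3}{6\pi^2}.\]
\end{example}

\begin{remark}
The main term is asymptotic to $N_q(n,c)$ whenever $(n-c)/\log n\to\infty$. A logarithmic gap between $c$ and $n$ is necessary. For fixed $q$ and $n-c=\lceil3\log_qn\rceil$, the main term exceeds the number $q^n$ of all words by an unbounded factor.
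\end{remark}

We end by showing that the slope $1$ cannot be increased without losing polynomial growth. We use the family of Kociumaka, Navarro and Prezza \cite{KNP}, which serves in \cite{SM} for the bound $2m$, with a larger ratio between successive positions.

\begin{proposition}\label{prop:slope}
For every $\delta>0$ there is $C_\delta>0$ such that, for large $n$, at least $\exp(C_\delta\log^2n)$ binary words of length $n$ satisfy $f_w(m)\le(1+\delta)m+1$ for all $m$. They can be chosen as prefixes of infinite words satisfying the same bound.
\end{proposition}

\begin{proof}
Fix an integer $R\ge4$ with $2/(R-2)\le\delta$. Choose integers $n_i\in[R^i,2R^i)$ for $i\ge0$, and consider the infinite word with $1$ at the positions $n_i$ and $0$ elsewhere.

At most $m+1$ factors of length $m$ contain fewer than two $1$'s. If there are other factors, let $i$ be the largest index with $n_{i+1}-n_i<m$. Each of these factors starts at a position not exceeding $n_i$. Since $m>(R-2)R^i$, we have $n_i<2R^i<\delta m$, which proves the bound.

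The number of distinct prefixes of length $n$ is at least the product of the $R^i$ with $2R^i\le n$. The logarithm of this product has order $\log^2n$.
\end{proof}

Together with the upper estimate recalled in Section \ref{sec:intro}, this settles the question of \cite{SM} for all bounds $\alpha m+c$ with fixed $\alpha,c\ge1$. The count has order $n^3$ if $\alpha=1$, and its logarithm has order $\log^2n$ if $\alpha>1$. This holds both for finite words and for factors of infinite words satisfying the bound, since the latter include the Sturmian factors.

\section{Conclusions and open problems}\label{sec:conc}

We have counted generalized trapezoidal words exactly, and have used them to describe and count asymptotically all words of complexity at most $m+c$.

We do not have an exact formula for $N_q(n,c)$ when $c\ge2$. One would have to treat the patterns discarded in Lemma \ref{lem:good} and the words that are images of several GT-words of the same type. It would also be interesting to describe $N_q(n,c)$ when $n-c$ has order $\log n$. Finally, Theorem \ref{thm:main} and Proposition \ref{prop:slope} leave open which bounds $m+g(m)$, with $g$ unbounded and sublinear, allow only polynomially many words.

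\end{document}
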